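\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Otb}{\bar{\mathcal{O}}_T}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ut}{\tilde u}
\newcommand{\bt}{\tilde\beta}
\newcommand{\Yt}{\tilde Y}

\begin{document}

\title[Zero-contact angle solutions from the energy estimate]
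{Zero-contact angle solutions to the stochastic thin-film equation from the energy estimate alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic thin-film equation, martingale solution, Stratonovich noise, zero contact angle, Bernis inequalities}
\subjclass[2020]{60H15, 76A20, 35K65, 35R35}

\begin{abstract}
We give a short proof of the theorem of Gr\"un and Klein that the stochastic thin-film equation with quadratic mobility and Stratonovich noise has nonnegative martingale solutions with zero contact angle, for initial data that may have compact support. We read the equation as a continuity equation with velocity $uu_{xxx}$, keep finitely many Fourier modes of this velocity, and add a small viscosity. The result is a second-order equation with a Lipschitz nonlinearity, whose solutions are nonnegative and dissipate energy. Bernis' inequalities, which we prove, turn the energy estimate into all the regularity asserted in the theorem. Neither an entropy estimate nor an existence result for fourth-order equations is used, and there is a single passage to the limit.
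\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence of nonnegative martingale solutions to
\begin{equation}\label{eq:stfe}
  \mathrm du=-(u^2u_{xxx})_x\dd t+(u\circ \mathrm dW)_x
\end{equation}
on a periodic interval. Equations of this type were proposed in \cite{DMS,GMR} to describe the height $u$ of a viscous film that moves under surface tension and thermal noise. Without noise, the theory goes back to Bernis and Friedman \cite{BF}. Solutions that meet the dry region with zero slope were constructed in \cite{BBD,BP} by means of $\alpha$-entropy estimates, that is, by following the evolution of $\int u^{\alpha+1}$.

Fischer and Gr\"un \cite{FG} obtained the first existence result with noise. Their solutions are kept positive by a singular potential. Gess and Gnann \cite{GG} treated \eqref{eq:stfe} itself by alternating between the deterministic and the stochastic flow, and allowed compactly supported data. Gr\"un and Klein \cite{GK} then constructed solutions with zero contact angle. These satisfy moment bounds for
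\begin{equation}\label{eq:alphaterms}
  \int_0^T\!\!\int \big|(u^{\frac{\alpha+3}{4}})_x\big|^4+\big|(u^{\frac{\alpha+3}{2}})_{xx}\big|^2\dd x\dd t,
  \qquad \alpha\in(-\tfrac13,0).
\end{equation}
Their proof starts from the solutions of \cite{FG}, which are themselves limits of a spatial discretization. It establishes a combined $\alpha$-entropy and energy estimate and removes the potential in a second compactness argument.

Independently, Sauerbrey \cite{Sau} obtained regularity of the form \eqref{eq:alphaterms} in two dimensions, for $\alpha\in(-1,0)$. He combines the splitting scheme with the deterministic existence theorem of \cite{DGG}, a measurable selection, an $\alpha$-entropy estimate and two applications of Jakubowski's theorem. Other mobilities are studied in \cite{DGGG,DGGS,GK2}. The recent papers \cite{KMMS} and \cite{GOS} concern long-time behaviour under a different noise and Dirichlet forms for white noise, respectively.

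Our aim is a simpler proof of the main theorem of \cite{GK}. It rests on two observations. The first is that the energy dissipation already controls \eqref{eq:alphaterms}. For positive periodic functions, Bernis' inequalities \cite{Ber} give
\begin{equation}\label{eq:bernisintro}
  \int u^{-2}u_x^6+u_x^2u_{xx}^2+u|u_{xx}|^3\dd x\le C\int u^2u_{xxx}^2\dd x .
\end{equation}
By Young's inequality, the integrand of \eqref{eq:alphaterms} is bounded by a multiple of the integrand on the left plus $u^{3\alpha+1}$. The last term is harmless when $\alpha\ge-\frac13$, which covers the range in \cite{GK}.

The second observation is that the energy estimate and nonnegativity both survive a very crude approximation. Write the flux as $uv$ with $v=uu_{xxx}$. Let $v_N$ be the projection of $v$ onto the Fourier modes $|k|\le N$, and consider
\begin{equation}\label{eq:approxintro}
  \mathrm du=\big(\e u_{xx}-(uv_N)_x\big)\dd t+(u\circ\mathrm dW)_x .
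\end{equation}
The projection $v_N$ depends smoothly on $u\in H^1$. Up to a cut-off, \eqref{eq:approxintro} is therefore a second-order equation with a Lipschitz nonlinearity. It transports $u$ by a smooth velocity, so it preserves nonnegativity, and it dissipates the energy at the rate $\e\int u_{xx}^2+\int v_N^2$. A short compactness lemma shows that this rate controls a $C^{1,1/4}$ seminorm of $u$, uniformly in $\e$, if $N=N(\e)$ is large. This gives both the convergence of the nonlinear term and the zero contact angle.

Several ingredients are borrowed. Versions of \eqref{eq:bernisintro} for nonnegative $C^1$ functions are due to Giacomelli, Otto and Shishkov \cite{GO,GS}. Bernis' inequalities enter the existence theory of \cite{Gr} in the deterministic case, and that of \cite{GK2} in the stochastic case for mobilities $u^n$ with $2<n<3$. In \cite{GK2}, the necessary $C^1$ regularity comes from an entropy estimate for positive data. Coupling a viscous continuity equation to a finite-dimensional velocity is the device of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for compressible fluids. The variational treatment of the viscous transport noise in $H^1$ follows \cite{GG,Sau}, and the identification of the stochastic integral through Riemann sums goes back to Skorokhod \cite{Sk}. To our knowledge, the approximation \eqref{eq:approxintro} and Lemma~\ref{lem:ehrling} have not been used for thin-film equations before.

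The paper is arranged as follows. Section~\ref{sec:prelim} contains the hypotheses and the textbook existence theorem that we use. The results are stated in Section~\ref{sec:main}. In Section~\ref{sec:approx} we solve the approximate equation and derive the energy estimate. Section~\ref{sec:bernis}, which is deterministic, proves Bernis' inequalities and their truncated version. We pass to the limit in Section~\ref{sec:limit}. Two routine verifications are placed in the appendices. No result on thin-film equations is assumed.

\medskip\noindent
\textbf{Notation:} We write $\cO$ for $[0,L]$ with its endpoints identified, $\cO_T=\cO\times(0,T)$ and $\Otb=\cO\times[0,T]$. All functions are periodic in $x$. The norm and inner product of $L^2(\cO)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and
\[
  [f]:=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^{1/4}} .
\]
The space $C^{\gamma,\sigma}(\Otb)$ consists of the functions with H\"older exponent $\gamma$ in $x$ and $\sigma$ in $t$. Constants $C$ may depend on $L$, $T$, the data in (H2) and (H3) below, and the exponents involved. They do not depend on $\e$ or $N$ unless we say so. A continuous injection between separable Banach spaces maps Borel sets to Borel sets \cite[Theorem~15.1]{Kec}. We use this without comment when regarding a random function as an element of different spaces.

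\section{Preliminaries}\label{sec:prelim}

Let $(g_k)_{k\in\Z}$ be the orthonormal basis of $L^2(\cO)$ given by $g_0=L^{-1/2}$ and
\[
  g_k(x)=\sqrt{2/L}\,\sin(2\pi kx/L),\qquad g_{-k}(x)=\sqrt{2/L}\,\cos(2\pi kx/L)\qquad(k\ge1).
\]
We work under the hypotheses of \cite{GK}.
\begin{itemize}
\item[(H1)] The mobility is $u^2$, as in \eqref{eq:stfe}.
\item[(H2)] The initial law $\Lambda^0$ is a Borel probability measure on $H^1_\per(\cO)$. It is concentrated on a set of nonnegative functions $w$ on which $\int_\cO(\frac12w_x^2+w)\dd x$ is bounded.
\item[(H3)] A stochastic basis $(\Omega,\cF,(\cF_t)_{t\ge0},\PP)$ satisfying the usual conditions carries an $\cF_0$-measurable $u_0$ with law $\Lambda^0$ and the $Q$-Wiener process $W=\sum_k\lambda_kg_k\beta_k$. Here the $\beta_k$ are independent standard $(\cF_t)$-Brownian motions, $Qg_k=\lambda_k^2g_k$, $\lambda_{-k}=\lambda_k\ge0$, and $\sum_kk^4\lambda_k^2<\infty$.
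\end{itemize}
There are constants $c,c_1,c_2\ge0$, computed in Appendix~\ref{app:strat}, such that for $u\in H^2_\per(\cO)$
\begin{gather}
  \sum_k\lambda_k^2g_k(g_ku)_x=2cu_x,\qquad
  \sum_k\lambda_k^2\big((g_ku)_x\big)^2=2cu_x^2+c_1u^2,\label{eq:noise1}\\
  \sum_k\lambda_k^2\|(g_ku)_{xx}\|^2=2c\|u_{xx}\|^2+6c_1\|u_x\|^2+c_2\|u\|^2.\label{eq:noise2}
\end{gather}
The identities \eqref{eq:noise1} hold for $u\in H^1_\per(\cO)$ as well. By the first of them, the Stratonovich correction in \eqref{eq:stfe} is $cu_{xx}$.

We equip $H:=H^1_\per(\cO)$ and $V:=H^2_\per(\cO)$ with the Hilbert norms
\[
  \|u\|_H^2=(u,1)^2+\|u_x\|^2,\qquad \|u\|_V^2=\|u\|_H^2+\|u_{xx}\|^2 .
\]
Then $V\subset H\subset V'$ is a Gelfand triple, in which $V'=L^2(\cO)$ acts on $V$ by
\[
  \langle f,u\rangle=(f,1)(u,1)-(f,u_{xx}).
\]
The following is a special case of the theorem of Krylov and Rozovskii \cite{KR}; see \cite[Theorems~4.2.4 and~4.2.5]{LR}.

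\begin{theorem}\label{thm:KR}
Let $A\colon V\to V'$ and $B=(B_k)\colon V\to\ell^2(\Z;H)$ be Lipschitz maps that vanish at $0$. Suppose that, for some $K,\mu>0$ and all $u,w\in V$,
\[
  2\langle A(u)-A(w),u-w\rangle+\sum_k\|B_k(u)-B_k(w)\|_H^2\le K\|u-w\|_H^2-\mu\|u-w\|_V^2 .
\]
Then for every $\cF_0$-measurable $u_0\in L^2(\Omega;H)$, the equation $\mathrm du=A(u)\dd t+\sum_kB_k(u)\dd\beta_k$ with $u(0)=u_0$ has an adapted solution with paths in $C([0,T];H)\cap L^2(0,T;V)$. It satisfies
\[
  \mathrm d\|u\|_H^2=\Big(2\langle A(u),u\rangle+\sum_k\|B_k(u)\|_H^2\Big)\dd t+2\sum_k(u,B_k(u))_H\dd\beta_k .
\]
\end{theorem}

Finally, we define the velocity of $u\in H$ as the distribution
\begin{equation}\label{eq:v}
  v[u]:=(uu_x)_{xx}-\tfrac32(u_x^2)_x ,
\end{equation}
which equals $uu_{xxx}$ when $u$ is smooth. Its Fourier coefficients and partial sums are
\[
  b_k(u):=\int_\cO \tfrac32u_x^2g_k'+uu_xg_k''\dd x,\qquad v_N[u]:=\sum_{|k|\le N}b_k(u)g_k .
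\]
Each $b_k$ is a continuous quadratic form on $H$. By the definition and one integration by parts,
\begin{equation}\label{eq:bk}
  |b_k(u)|\le C(1+k^2)\|u\|_H^2,\qquad\text{and}\qquad b_k(u)=\big(u_x,(g_ku)_{xx}\big)\quad\text{if }u\in V.
\end{equation}

\section{Main Results}\label{sec:main}

The next two statements contain Theorem~3.1 and Corollary~3.2 of the arXiv version of \cite{GK}. The endpoint $\alpha=-\frac13$ and the bound on $[\ut_x]$ come out of the proof at no extra cost.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H3)} and let $T>0$. There are a stochastic basis $(\tilde\Omega,\tilde\cF,(\tilde\cF_t)_{t\ge0},\tilde\PP)$, a $Q$-Wiener process $\tilde W=\sum_k\lambda_kg_k\bt_k$ on it, and an adapted process
\[
  \ut\in L^2\big(\tilde\Omega;L^2(0,T;W^{1,3}_\per(\cO))\big)\cap L^2\big(\tilde\Omega;C^{\gamma,\sigma}(\Otb)\big)
  \qquad\text{for all }\gamma<\tfrac12,\ \sigma<\tfrac18,
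\]
with the following properties.
\begin{enumerate}
\item Almost surely $\ut\ge0$ on $\Otb$. The initial value $\ut_0:=\ut(0)\in L^2(\tilde\Omega;H^1_\per(\cO))$ has law $\Lambda^0$.
\item Almost surely, for all $t\in[0,T]$ and $\phi\in H^3_\per(\cO)$,
\begin{equation}\label{eq:weak}
\begin{split}
  (\ut(t)-\ut_0,\phi)={}&\int_0^t\!\!\int_{\{\ut(s)>0\}}\ut_x^3\phi_x\dd x\dd s
   +\int_0^t\!\!\int_\cO 3\ut\ut_x^2\phi_{xx}+\ut^2\ut_x\phi_{xxx}\dd x\dd s\\
  &-\frac12\int_0^t\sum_k\lambda_k^2\big(g_k(g_k\ut)_x,\phi_x\big)\dd s
   -\sum_k\lambda_k\int_0^t(g_k\ut,\phi_x)\dd\bt_k .
\end{split}
\end{equation}
\item For every $q\ge1$ there is a constant $C$ such that, for all $\alpha\in[-\frac13,0)$,
\begin{multline}\label{eq:mainest}
  \tilde\E\sup_{t\le T}\Big(\frac12\|\ut_x(t)\|^2\Big)^q+\tilde\E\Big(\int_0^T[\ut_x]^4\dd t\Big)^q\\
  +\tilde\E\Big(\int_0^T\!\!\int_\cO\big|(\ut^{\frac{\alpha+3}4})_x\big|^4+\big|(\ut^{\frac{\alpha+3}2})_{xx}\big|^2\dd x\dd t\Big)^q\le C .
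\end{multline}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:angle}
Almost surely, for almost every $t\in(0,T)$, the function $\ut(\cdot,t)$ is continuously differentiable and its derivative vanishes at each of its zeros.
\end{corollary}

\section{An Existence Result for Nonnegative Approximate Solutions}\label{sec:approx}

Fix $\e\in(0,1)$ and $N\in\N$. With $\theta(r):=\min\{1,(2-r)_+\}$, put
\[
  v^\e[u]:=\theta(\e\|u\|_H)\,v_N[u].
\]
Our approximate equation, in It\^o form, is
\begin{equation}\label{eq:approx}
  \mathrm du=\big((c+\e)u_{xx}-(u\,v^\e[u])_x\big)\dd t+\sum_k\lambda_k(g_ku)_x\dd\beta_k,\qquad u(0)=u_0 .
\end{equation}
For a path $u\in C([0,T];H)\cap L^2(0,T;V)$ we set
\[
  Y_\e(u):=\sup_{t\le T}\|u(t)\|_H^2+\int_0^T\e\|u_{xx}\|^2+\|v^\e[u]\|^2\dd t .
\]

\begin{proposition}\label{prop:approx}
Equation \eqref{eq:approx} has an adapted solution $u^\e$ with paths in $C([0,T];H)\cap L^2(0,T;V)$, and almost surely $u^\e\ge0$ on $\Otb$. For $q\ge2$, $\gamma<\frac12$, $\sigma<\frac18$ and $s,t\in[0,T]$, with constants independent of $\e$ and $N$,
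\begin{gather}
  \E\,Y_\e(u^\e)^q\le C,\label{eq:energy}\\
  \E\|u^\e(t)-u^\e(s)\|_\infty^q\le C|t-s|^{q/8},\qquad \E\|u^\e\|^q_{C^{\gamma,\sigma}(\Otb)}\le C.\label{eq:holder}
\end{gather}
\end{proposition}

Both \eqref{eq:energy} and the nonnegativity will follow from a standard form of Gronwall's lemma.

\begin{lemma}\label{lem:gronwall}
Let $X\ge0$ be continuous and adapted, with $X_0$ bounded. Let $D\ge0$ be progressively measurable, and let $M$ be a continuous local martingale with $M_0=0$. Suppose that for some constant $K$ and all $t\le T$,
\[
  X_t+\int_0^tD_s\dd s\le X_0+K\int_0^tX_s\dd s+M_t,\qquad \langle M\rangle_t\le K\int_0^tX_s^2\dd s .
\]
Then $\E\big(\sup_{t\le T}X_t+\int_0^TD_s\dd s\big)^q\le C(q,K,T)\,\E X_0^q$ for every $q\ge2$.
\end{lemma}

\begin{proof}
Let $Z_t$ be the process $\sup_{s\le t}X_s+\int_0^tD_s\dd s$, stopped when it reaches a level $n>\|X_0\|_{L^\infty(\Omega)}$. The inequalities of Burkholder--Davis--Gundy and H\"older give $\E Z_t^q\le C\,\E X_0^q+C\int_0^t\E Z_s^q\dd s$. Apply Gronwall's lemma and let $n\to\infty$.
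\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
\emph{Step 1: existence.} The map $u\mapsto(u\,v_N[u])_x$ is a continuous cubic polynomial from $H$ to $L^2(\cO)$, so it is Lipschitz on balls. Because of the cut-off, $F(u):=(u\,v^\e[u])_x$ is globally Lipschitz from $H$ to $L^2(\cO)$. Let $A(u)=(c+\e)u_{xx}-F(u)$ and $B_k(u)=\lambda_k(g_ku)_x$. By \eqref{eq:noise2}, for $z\in V$,
\begin{equation}\label{eq:cancel}
  2\langle(c+\e)z_{xx},z\rangle+\sum_k\|B_k(z)\|_H^2=-2\e\|z_{xx}\|^2+6c_1\|z_x\|^2+c_2\|z\|^2 .
\end{equation}
For $z=u-w$ we also have
\[
  2|\langle F(u)-F(w),z\rangle|\le2\|F(u)-F(w)\|\,\|z_{xx}\|\le\e\|z_{xx}\|^2+C(\e,N)\|z\|_H^2 .
\]
So Theorem~\ref{thm:KR} applies with $\mu=\e$. For the rest of the proof we write $u$ for the solution and $v$ for $v^\e[u]$.

\emph{Step 2: energy.} By \eqref{eq:bk}, $(u,B_k(u))_H=\lambda_kb_k(u)$ and
\[
  \langle F(u),u\rangle=\big(u_x,(uv)_{xx}\big)=\theta(\e\|u\|_H)\sum_{|k|\le N}b_k(u)^2\ge\|v\|^2 .
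\]
Together with \eqref{eq:cancel}, the It\^o formula of Theorem~\ref{thm:KR} gives
\[
  \mathrm d\|u\|_H^2+2\big(\e\|u_{xx}\|^2+\|v\|^2\big)\dd t\le C\|u\|_H^2\dd t+2\sum_k\lambda_kb_k(u)\dd\beta_k .
\]
Here $\sum_k\lambda_k^2b_k(u)^2\le C\|u\|_H^4$ by \eqref{eq:bk} and (H3), and $\|u_0\|_H$ is bounded by (H2). Lemma~\ref{lem:gronwall} yields \eqref{eq:energy}.

\emph{Step 3: nonnegativity.} The function $\psi(r):=\max\{-r,0\}^3$ is of class $C^2$, with $r\psi'=3\psi$ and $r^2\psi''=6\psi$. For smooth $g$, an integration by parts gives
\[
  \int_\cO\psi'(u)(gu)_x\dd x=\int_\cO g_x\big(u\psi'(u)-\psi(u)\big)\dd x=2\int_\cO g_x\psi(u)\dd x .
\]
Apply It\^o's formula \eqref{eq:ito} to $X:=\int_\cO\psi(u)\dd x$. Using the last identity with $g=v$ and $g=g_k$, and the second identity in \eqref{eq:noise1}, we obtain
\[
  \mathrm dX=\int_\cO\big(-\e\psi''(u)u_x^2+(3c_1-2v_x)\psi(u)\big)\dd x\dd t+2\sum_k\lambda_k(g_k',\psi(u))\dd\beta_k .
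\]
The cut-off ensures $|v_x|\le C(\e,N)$, and $\sum_k\lambda_k^2(g_k',\psi(u))^2\le CX^2$. Since $X_0=0$, Lemma~\ref{lem:gronwall} shows that $X\equiv0$. Hence $u\ge0$.

\emph{Step 4: H\"older continuity.} For $s<t$ we have $u(t)-u(s)=\Psi_x$, where
\[
  \Psi:=\int_s^t\big((c+\e)u_x-uv\big)\dd r+\sum_k\lambda_k\int_s^tg_ku\dd\beta_k .
\]
The first integral has $L^2$ norm at most $C(t-s)^{1/2}(1+Y_\e(u))$. Applying the Burkholder--Davis--Gundy inequality to the second, and using \eqref{eq:energy}, we get $\E\|\Psi\|^q\le C(t-s)^{q/2}$. Since $\Psi_x$ has a zero,
\[
  \|\Psi_x\|_\infty^2\le2\|\Psi_x\|\,\|\Psi_{xx}\|\le2\|\Psi\|^{1/2}\|\Psi_{xx}\|^{3/2}\le C\|\Psi\|^{1/2}\,Y_\e(u)^{3/4}.
\]
The first estimate in \eqref{eq:holder} now follows from H\"older's inequality and \eqref{eq:energy}. For large $q$, Kolmogorov's criterion \cite[Theorem~I.2.1]{RY} turns it into a bound on $\E\|u\|^q_{C^\sigma([0,T];C(\cO))}$. Together with \eqref{eq:energy} and the embedding $H\subset C^{1/2}(\cO)$, this gives the second estimate.
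\end{proof}

\section{Bernis' Inequalities and a Truncated Version}\label{sec:bernis}

In this section, functions depend on $x$ only. We first record how to integrate by parts on a positivity set.

\begin{lemma}\label{lem:glue}
Let $P\subset\cO$ be open. Let $\Phi\in C(\cO)$ vanish outside $P$ and be locally absolutely continuous in $P$.
\begin{enumerate}
\item[(i)] If $\Phi_x\ge f_1-f_2$ on $P$, where $f_1,f_2\ge0$ and $f_2\in L^1(P)$, then $\int_Pf_1\le\int_Pf_2$.
\item[(ii)] If $\Phi_x\in L^1(P)$, then $\mathbf 1_P\Phi_x$ is the weak derivative of $\Phi$ on $\cO$. In particular, $\int_P\Phi_x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $P=\cO$ this is periodicity. Otherwise $P$ is a countable disjoint union of open arcs, and $\Phi$ vanishes at their endpoints. Integrate over compact subarcs that exhaust each arc, and sum over the arcs. For (ii), do this with $(\Phi\zeta)_x$, where $\zeta$ is a test function.
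\end{proof}

\begin{lemma}\label{lem:bernis}
Let $u\in C^1(\cO)$ be nonnegative, and suppose that $v:=v[u]$ belongs to $L^2(\cO)$. Then, for all $\alpha\in[-\frac13,0)$ and $\phi\in H^3_\per(\cO)$,
\begin{gather}
  [u_x]^2\le13\,\|v\|,\label{eq:B1}\\
  \int_\cO\big|(u^{\frac{\alpha+3}4})_x\big|^4+\big|(u^{\frac{\alpha+3}2})_{xx}\big|^2\dd x\le C\int_\cO1+u+v^2\dd x,\label{eq:B2}\\
  \int_\cO uv\phi_x\dd x=\int_{\{u>0\}}u_x^3\phi_x\dd x+\int_\cO3uu_x^2\phi_{xx}+u^2u_x\phi_{xxx}\dd x.\label{eq:B3}
\end{gather}
The derivatives in \eqref{eq:B2} are weak derivatives on all of $\cO$, and $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $P=\{u>0\}$. Outside $P$ we have $u=u_x=0$, because $u$ is nonnegative and $C^1$. Consider the distribution $R:=(uu_x)_x-u_x^2$. By \eqref{eq:v}, $(R-\frac12u_x^2)_x=v\in L^2(\cO)$. So $R$ is continuous on $\cO$, and $uu_x\in C^1(\cO)$. Dividing by $u$, we see that $u\in C^2(P)$. On $P$ we have
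\[
  R=uu_{xx},\qquad R_x=v+h,\qquad\text{where }h:=u_xu_{xx}.
\]
For $\delta>0$ put $\chi:=u/(u+\delta)\in[0,1]$ and $f:=u_x^3/(u+\delta)$. The three functions
\[
  \Phi_1:=f\,\big(R-\tfrac15u_x^2\big),\qquad
  \Phi_2:=\frac{|R|R\,u_x}{u+\delta},\qquad
  \Phi_3:=u(R-u_x^2)\phi_x-u^2u_x\phi_{xx}
\]
satisfy the assumptions of Lemma~\ref{lem:glue}. We differentiate each of them on $P$.

First,
\[
  (\Phi_1)_x=fv+3\chi h^2-\chi fh+\tfrac15f^2\ \ge\ \chi h^2+\tfrac1{20}f^2-10v^2,
\]
since $|fh|\le2h^2+\frac18f^2$ and $|fv|\le\frac1{40}f^2+10v^2$. Lemma~\ref{lem:glue}(i) and monotone convergence as $\delta\downarrow0$ give
\begin{equation}\label{eq:B4}
  \int_Ph^2+\tfrac1{20}u^{-2}u_x^6\dd x\le10\|v\|^2 .
\end{equation}
By Lemma~\ref{lem:glue}(ii), the weak derivative of $|u_x|u_x$ has $L^2$ norm at most $2\sqrt{10}\,\|v\|$. The elementary inequality $|a-b|^2\le2\,\big|a|a|-b|b|\big|$ then gives
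\[
  |u_x(x)-u_x(y)|^2\le4\sqrt{10}\,\|v\|\,|x-y|^{1/2},
\]
which implies \eqref{eq:B1}.

Second, $\rho:=|R|u_x/(u+\delta)$ satisfies $|\rho|=\chi|h|\le|h|$. Therefore
\[
  (\Phi_2)_x=\chi u|u_{xx}|^3+2\rho(v+h)-\operatorname{sgn}(R)\rho^2\ \ge\ \chi u|u_{xx}|^3-v^2-4h^2 .
\]
As before, and using \eqref{eq:B4}, we get
\begin{equation}\label{eq:B5}
  \int_Pu|u_{xx}|^3\dd x\le41\|v\|^2 .
\end{equation}
On $P$, the integrand on the left of \eqref{eq:B2} is at most
\begin{align*}
  C\big(u^{\alpha-1}u_x^4+u^{\alpha+1}u_{xx}^2\big)
  &=Cu^{\alpha+\frac13}\big((u^{-2}u_x^6)^{2/3}+(u|u_{xx}|^3)^{2/3}\big)\\
  &\le C\big(u^{3\alpha+1}+u^{-2}u_x^6+u|u_{xx}|^3\big).
\end{align*}
Moreover $u^{3\alpha+1}\le1+u$, since $0\le3\alpha+1\le1$. So \eqref{eq:B4} and \eqref{eq:B5} give \eqref{eq:B2} with the left-hand integral taken over $P$. Both $u^{(\alpha+3)/4}$ and $(u^{(\alpha+3)/2})_x=\frac{\alpha+3}2u^{(\alpha+1)/2}u_x$ are continuous and vanish outside $P$. Lemma~\ref{lem:glue}(ii) therefore extends the estimate to $\cO$.

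Third,
\[
  (\Phi_3)_x=(uv-u_x^3)\phi_x-3uu_x^2\phi_{xx}-u^2u_x\phi_{xxx}.
\]
By Lemma~\ref{lem:glue}(ii), the integral of this function over $P$ is zero. This is \eqref{eq:B3}.
\end{proof}

The approximate equation dissipates only the low modes of the velocity. The next lemma shows that the viscosity makes up for the missing ones. Its proof follows the usual proof of Ehrling's lemma.

\begin{lemma}\label{lem:ehrling}
For every $\e>0$ there is an integer $N(\e)\ge1/\e$ such that all nonnegative $u\in V$ satisfy
\[
  [u_x]^2\le13\,\|v_{N(\e)}[u]\|+\e\|u\|_V^2 .
\]
\end{lemma}

\begin{proof}
Suppose not. Then for every integer $N\ge1/\e$ there is a nonnegative $u_N\in V$ that violates the inequality with $N$ in place of $N(\e)$. All terms are homogeneous of degree two, so we may assume $\|u_N\|_V=1$. As $\|v_n[\,\cdot\,]\|$ is nondecreasing in $n$,
\[
  [(u_N)_x]^2>13\,\|v_n[u_N]\|+\e\qquad\text{for all }n\le N .
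\]
The embedding $V\subset C^{1,1/4}(\cO)$ is compact, so a subsequence converges in $C^{1,1/4}(\cO)$ to some $u\ge0$. Each $b_k$ is continuous on $H$, hence $[u_x]^2\ge13\|v_n[u]\|+\e$ for every $n$. It follows that $v[u]\in L^2(\cO)$ and $[u_x]^2\ge13\|v[u]\|+\e$. This contradicts \eqref{eq:B1}.
\end{proof}

\section{Convergence of Approximate Solutions}\label{sec:limit}

From now on, $N=N(\e)$ in \eqref{eq:approx}, and $\e$ runs through a sequence tending to zero.

\subsection{Application of Skorokhod's Theorem}

Write $\beta=(\beta_k)_{k\in\Z}$. By \eqref{eq:energy}, \eqref{eq:holder} and the Arzel\`a--Ascoli theorem, the laws of $(u^\e,\beta,Y_\e(u^\e))$ are tight on the Polish space
\[
  C(\Otb)\times C([0,\infty))^{\Z}\times\R .
\]
We pass to a subsequence and apply the theorems of Prokhorov and Skorokhod. They provide a complete probability space $(\tilde\Omega,\tilde\cF,\tilde\PP)$ and random variables $(\ut^\e,\bt^\e,\Yt^\e)$ with these laws such that
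\begin{equation}\label{eq:as}
  (\ut^\e,\bt^\e,\Yt^\e)\to(\ut,\bt,\Yt)\qquad\text{almost surely.}
\end{equation}
By equality of laws, almost surely $\ut^\e$ is nonnegative, lies in $C([0,T];H)\cap L^2(0,T;V)$, and satisfies $Y_\e(\ut^\e)=\Yt^\e$. Consequently $\ut\ge0$, and $\ut(0)$ has law $\Lambda^0$. By Fatou's lemma, $\Yt$ has finite moments of all orders and $\ut$ satisfies \eqref{eq:holder}.

Let $(\tilde\cF_t)$ be the usual augmentation of the filtration generated by $\ut(\cdot\wedge T)$ and $\bt$. For each $s$, the process $\beta(s+\cdot)-\beta(s)$ is independent of the restriction of $(u^\e,\beta)$ to times up to $s$. Independence is preserved under convergence in law. Hence the $\bt_k$ are independent standard $(\tilde\cF_t)$-Brownian motions, and $\tilde W:=\sum_k\lambda_kg_k\bt_k$ is a $Q$-Wiener process for this filtration.

\subsection{Convergence of the Deterministic Terms}

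\begin{lemma}\label{lem:det}
Almost surely, $\ut^\e\to\ut$ in $L^2(0,T;C^1(\cO))$ and $v^\e[\ut^\e]\rightharpoonup v[\ut]$ in $L^2(\cO_T)$. Moreover,
\begin{equation}\label{eq:limitenergy}
  \sup_{t\le T}\|\ut(t)\|_H^2+\int_0^T\|v[\ut]\|^2\dd t\le\Yt .
\end{equation}
\end{lemma}

\begin{proof}
Fix a sample point at which \eqref{eq:as} and the almost sure properties listed after it hold. The numbers $\Yt^\e$ are bounded. So for small $\e$ we have $\e\sup_t\|\ut^\e(t)\|_H\le1$, and the cut-off is inactive: $v^\e[\ut^\e]=v_{N(\e)}[\ut^\e]$. Lemma~\ref{lem:ehrling} then gives the bound
\[
  \int_0^T[\ut^\e_x]^2\dd t\le13\,(T\Yt^\e)^{1/2}+(1+T)\Yt^\e,
\]
whose right-hand side is bounded as $\e\to0$. By the mean value theorem, every $w\in C^{1,1/4}(\cO)$ satisfies
\[
  \|w_x\|_\infty\le2r^{-1}\|w\|_\infty+r^{1/4}[w_x]\qquad\text{for all }r>0.
\]
Apply this to differences of the $\ut^\e$, which tend to zero uniformly, and then let $r\to0$. We find that $(\ut^\e)$ is a Cauchy sequence in $L^2(0,T;C^1(\cO))$. Its limit is $\ut$.

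In particular, $b_k(\ut^\e)\to b_k(\ut)$ in $L^1(0,T)$ for each $k$. The sequence $v^\e[\ut^\e]$ is bounded in $L^2(\cO_T)$. Since $N(\e)\to\infty$, each of its weak limit points has the Fourier coefficients $b_k(\ut(t))$, and so equals $v[\ut]$. Finally, \eqref{eq:limitenergy} follows from the weak lower semicontinuity of norms.
\end{proof}

\subsection{Identification of the Stochastic Integral}

\begin{lemma}\label{lem:stoch}
Almost surely, for all $t\in[0,T]$ and $\phi\in H$,
\begin{equation}\label{eq:limiteq}
  (\ut(t)-\ut(0),\phi)+\int_0^t\big(c\ut_x-\ut\,v[\ut],\phi_x\big)\dd s=-\sum_k\lambda_k\int_0^t(g_k\ut,\phi_x)\dd\bt_k .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $(t,\phi)$, so we may fix $t$ and $\phi$. Denote the left-hand side by $\cM$ and the right-hand side by $I$. With $t_j=jt/n$, define
\begin{align*}
  \cM_\e(u)&:=(u(t)-u(0),\phi)+\int_0^t\big((c+\e)u_x-u\,v^\e[u],\phi_x\big)\dd s,\\
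  S_n(u,\beta)&:=-\sum_{|k|\le n}\sum_{j=0}^{n-1}\lambda_k\big(g_ku(t_j),\phi_x\big)\big(\beta_k(t_{j+1})-\beta_k(t_j)\big).
\end{align*}
By \eqref{eq:approx}, $\cM_\e(u^\e)=-\sum_k\lambda_k\int_0^t(g_ku^\e,\phi_x)\dd\beta_k$. It\^o's isometry and \eqref{eq:holder} give
\[
  \E\big|\cM_\e(u^\e)-S_n(u^\e,\beta)\big|^2\le r_n:=C\|\phi_x\|^2\Big(n^{-1/4}+\sum_{|k|>n}\lambda_k^2\Big).
\]
This inequality involves only the law of $(u^\e,\beta)$, so it also holds for $(\ut^\e,\bt^\e)$. Almost surely, $\cM_\e(\ut^\e)\to\cM$ by Lemma~\ref{lem:det}, and $S_n(\ut^\e,\bt^\e)\to S_n(\ut,\bt)$ by \eqref{eq:as}. Fatou's lemma yields
\[
  \tilde\E|\cM-S_n(\ut,\bt)|^2\le r_n .
\]
Since $\ut$ is adapted and satisfies \eqref{eq:holder}, It\^o's isometry also gives $\tilde\E|I-S_n(\ut,\bt)|^2\le r_n$. As $r_n\to0$, we conclude that $\cM=I$ almost surely.
\end{proof}

\subsection{Proof of the Main Results}

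\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stochastic basis, the process $\tilde W$, assertion (1) and the H\"older regularity were obtained after \eqref{eq:as}. By Lemma~\ref{lem:det}, almost surely and for almost every $t$, the function $\ut(t)$ is nonnegative, belongs to $C^1(\cO)$, and has $v[\ut(t)]\in L^2(\cO)$. Thus Lemma~\ref{lem:bernis} applies to it.

Inserting \eqref{eq:B3} and the first identity of \eqref{eq:noise1} into \eqref{eq:limiteq} gives \eqref{eq:weak}. By \eqref{eq:B1}, \eqref{eq:B2} and \eqref{eq:limitenergy}, each of the three quantities raised to the power $q$ in \eqref{eq:mainest} is at most $C(1+\Yt)$. Since $\Yt$ has finite moments of all orders, \eqref{eq:mainest} follows. Finally, a periodic function satisfies $\|w\|_{W^{1,3}}\le C(\|w\|_\infty+[w_x])$, so $\ut\in L^2(\tilde\Omega;L^2(0,T;W^{1,3}_\per(\cO)))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:angle}]
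By Lemma~\ref{lem:det}, almost surely $\ut(t)\in C^1(\cO)$ for almost every $t$. Every zero of the nonnegative function $\ut(t)$ is a minimum, so the derivative vanishes there.
\end{proof}

\noindent\textbf{Concluding remarks.}
The proof uses the quadratic mobility in an essential way. For this mobility the noise is linear in $u$, and the dissipation is the square of the $L^2$ norm of the velocity, so that an orthogonal projection of the velocity respects the energy estimate. We make no claim for other mobilities or in higher dimensions. Nor do we treat exponents $\alpha<-\frac13$, which lie outside the theorem of \cite{GK} and are reached in \cite{Sau} by entropy estimates.

\appendix

\section{Stratonovich Correction}\label{app:strat}

Put $\omega_k=2\pi k/L$ and
\[
  c:=\frac{\lambda_0^2}{2L}+\frac1L\sum_{k\ge1}\lambda_k^2,\qquad
  c_1:=\frac2L\sum_{k\ge1}\omega_k^2\lambda_k^2,\qquad
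  c_2:=\frac2L\sum_{k\ge1}\omega_k^4\lambda_k^2 .
\]
The constant $c$ is called $C_{\mathrm{Strat}}$ in \cite{GK}. Pairing $k$ with $-k$ and using $\sin^2+\cos^2=1$, we find
\begin{gather*}
  \sum_k\lambda_k^2g_k^2=2c,\qquad \sum_k\lambda_k^2(g_k')^2=-\sum_k\lambda_k^2g_kg_k''=c_1,\qquad \sum_k\lambda_k^2(g_k'')^2=c_2,\\
  \sum_k\lambda_k^2g_kg_k'=\sum_k\lambda_k^2g_k'g_k''=0 .
\end{gather*}
This gives \eqref{eq:noise1}, and also
\[
  \sum_k\lambda_k^2\big((g_ku)_{xx}\big)^2=2cu_{xx}^2+4c_1u_x^2-2c_1uu_{xx}+c_2u^2 .
\]
Integrating over $\cO$ yields \eqref{eq:noise2}.

\section{It\^o's Formula}\label{app:ito}

Let $u$ be the process of Theorem~\ref{thm:KR} and let $\psi\in C^2(\R)$. In Step~3 of Section~\ref{sec:approx} we used the formula
\begin{equation}\label{eq:ito}
\begin{split}
  \mathrm d\int_\cO\psi(u)\dd x={}&\Big(\big(\psi'(u),A(u)\big)+\frac12\sum_k\int_\cO\psi''(u)B_k(u)^2\dd x\Big)\dd t\\
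  &+\sum_k\big(\psi'(u),B_k(u)\big)\dd\beta_k .
\end{split}
\end{equation}
To prove it, let $\Pi_n$ be the projection onto $\operatorname{span}\{g_j:|j|\le n\}$. This projection is orthogonal in both $L^2(\cO)$ and $H$. The finite-dimensional It\^o formula gives \eqref{eq:ito} with $u$, $A(u)$ and $B_k(u)$ replaced by their images under $\Pi_n$.

Almost surely, $\Pi_nu(t)\to u(t)$ uniformly in $x$ for every $t$, and $|\Pi_nu|\le C\sup_t\|u(t)\|_H$. Also, $\|A(u)\|^2+\sum_k\|B_k(u)\|^2$ is integrable in time. By dominated convergence, the $\mathrm dt$-integrals converge almost surely, and the integrand of the stochastic integral converges almost surely in $L^2(0,T;\ell^2)$. Hence the stochastic integrals converge in probability, and \eqref{eq:ito} follows.

\end{document}
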